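\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\rat}{\mathsf Q}
\newcommand{\sph}{\mathsf S_{d-1}}
\newcommand{\nesn}{\mathsf N^{\mathsf n}_1}
\newcommand{\nesv}{\mathsf N^{\mathsf v}_1}
\DeclareMathOperator{\ass}{Asc}

\title[Periodic points and subdynamics]{A Short Proof that Periodic Points Detect Subdynamics}
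\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A44, 37B05, 37C30, 22D40}

\begin{document}

\begin{abstract}
Miles and Ward showed that the non-expansive directions of an ergodic
algebraic $\Z^d$-action of expansive rank one can be read from the
poles and zeros of the zeta functions of its elements. We give a short,
self-contained proof. Once the periodic points have been counted, both
inclusions in the description of the poles and zeros follow from the
linear independence of characters. The argument also allows for
cancellation between poles and zeros, which the original proof omits.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\Z^d$ acts on a compact metric space $(X,\rho)$ by
homeomorphisms $\alpha^{\bn}$. Boyle and Lind~\cite{BL} call a subspace
$V\subset\R^d$ \emph{expansive} if, for some $\delta,t>0$, any two
distinct points of $X$ are moved more than $\delta$ apart by some
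$\alpha^{\bn}$ with $\bn$ within distance $t$ of $V$. When the action is
\emph{algebraic}, meaning that $X$ is an abelian group and each
$\alpha^{\bn}$ is an automorphism, Einsiedler, Lind, Miles and
Ward~\cite{ELMW} found that non-expansive subspaces come in two kinds,
one governed by a Noetherian condition and the other by complex
varieties.

Each element $\alpha^{\bn}$ also has a zeta function, which counts its
periodic points. For actions of expansive rank one, Miles and
Ward~\cite[Th.~4.8]{MW} proved that the normalized moduli of the poles
and zeros of these functions are dense in a finite union of graphs over
the sphere of directions. Non-expansive lines of the first kind appear
as corners of the graphs, and those of the second kind as crossings.
(Numbered references to~\cite{MW} are to the arXiv version.) Their proof
passes through a study of the finiteness of periodic points along a
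filtration and a criterion for ergodicity. It then draws on the
classification of Einsiedler and Lind~\cite{EL}, on the description of
non-expansive hyperplanes in~\cite{thesis,ELMW}, and on the analysis of
the zeta functions by Miles~\cite{Miles}.

The aim of this note is to prove the whole theorem without any of these
results. We quote only two basic facts about expansiveness, together
with textbook algebra. Dedekind's lemma on the independence of
characters does most of the work. Applied to an arithmetic progression,
it shows which zeta functions are rational. Applied to the lattice
points of a cone, it shows which graphs are present. The second step
also repairs the original argument, since some of the poles and zeros
listed in~\cite[Prop.~4.7]{MW} can cancel (see
Section~\ref{sec:examples}).

\section{Ranks and Subdynamics}

An action on an infinite space has \emph{expansive rank one} if some
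line is expansive. Throughout, $\alpha$ is an algebraic $\Z^d$-action of
expansive rank one on $X$, ergodic for Haar measure. As
in~\cite{KS,Schmidt}, the dual group $M=\widehat X$ is a module over
$R_d=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$, with the monomial $u^{\bn}$ dual
to $\alpha^{\bn}$. Write $\ass(M)$ for its set of associated primes, and
$\mathsf V(\fp)\subset(\C^\times)^d$ for the set of common zeros of an
ideal $\fp$.

We identify a line with its two points on the unit sphere $\sph$. For a
closed half-space $H$ with $\mathbf 0$ on its boundary, put
$R_H=\Z[u^{\bn}\mid\bn\in H\cap\Z^d]$. The two sets to be detected are
\begin{align*}
\nesn(\alpha)&=\{\bv\in\sph\mid M\text{ is not Noetherian over }R_H
\text{ for some }H\supset\R\bv\},\\
\nesv(\alpha)&=\bigcup_{\fp\in\ass(M)}\ \bigcup_{\bz\in\mathsf V(\fp)}
\Big\{\bv\in\sph\ \Big|\ \sum_j v_j\log|z_j|=0\Big\}.
\end{align*}
Their union is the set of non-expansive lines~\cite[Th.~8.4]{ELMW},
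although the proof does not use this. The two facts we do quote are the
following.
\begin{enumerate}
\item[(E1)] The expansive lines form an open
set~\cite[Lem.~3.4]{BL}.
\item[(E2)] If the automorphism dual to multiplication by $t$ on a
countable $\Z[t^{\pm1}]$-module is expansive, then the module is
finitely generated, and none of its associated primes has a common zero
on the unit circle~\cite[Th.~6.5]{Schmidt}.
\end{enumerate}
The first lemma is a known part of the structure theory in~\cite{EL}.

\begin{lem}\label{lem:structure}
The module $M$ is Noetherian. For $\fp\in\ass(M)$, the domain
$D=R_d/\fp$ is infinite, its proper quotients are finite, and its field
of fractions is a global field. No $\bz\in\mathsf V(\fp)$ has
$|z_1|=\dots=|z_d|=1$.
\end{lem}

\begin{proof}
By (E1), some line $\R\bm$ with $\bm\in\Z^d$ is expansive. The lattice
points within a bounded distance of it lie in finitely many cosets of
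$\Z\bm$, so $\alpha^{\bm}$ is expansive by uniform continuity. Let $t$
act as $u^{\bm}$. By (E2), $M$ is finitely generated over
$\Z[t^{\pm1}]$, and hence Noetherian.

Let $\fq$ be the preimage of $\fp$ in $\Z[t^{\pm1}]$. Since $D$ embeds
in $M$, the prime $\fq$ is associated to $M$ over $\Z[t^{\pm1}]$, and
$D$ is a finitely generated module over its subring
$B=\Z[t^{\pm1}]/\fq$. By (E2), $\fq\ne0$ and $|\bz^{\bm}|\ne1$ for all
$\bz\in\mathsf V(\fp)$. If $D$ were finite, its annihilator in $X$
would be an invariant set of measure $1/|D|$, contrary to ergodicity.
So $B$ is infinite, and is either $\mathbb F_p[t^{\pm1}]$ or
$\Z[a^{\pm1}]$ with $a$ algebraic. These rings have finite proper
quotients and global fields of fractions, and both properties pass to
the finite extension $D$.
\end{proof}

Fix a filtration of $M$ whose factors are quotients of $R_d$ by prime
ideals. Each of these primes contains an associated prime, and each
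associated prime occurs~\cite[\S6]{Mat}. By Lemma~\ref{lem:structure},
the infinite factors $D_1,\dots,D_s$ are therefore the rings $R_d/\fp$
with $\fp\in\ass(M)$, possibly repeated. Let $K_i$ be the field of
fractions of $D_i$, with its absolute values normalized so that the
product formula holds. Following~\cite{EL,MW}, form two lists, with
repetitions, as $i$ runs from $1$ to $s$:
\begin{itemize}
\item $\V$ contains the character $\chi(\bn)=\sigma(u^{\bn})$ of $\Z^d$
for each embedding $\sigma\colon K_i\to\C$;
\item $\W$ contains each non-archimedean place $w$ of $K_i$ that is
unbounded on $D_i$.
\end{itemize}
For any character $\chi\colon\Z^d\to\C^\times$ and any non-archimedean
place $w$, define linear forms on $\R^d$ by
\[
\ell_\chi(\bn)=\log|\chi(\bn)|,\qquad \ell_w(\bn)=\log|u^{\bn}|_w .
\]
The monomials generate $D_i$, so $w\in\W$ exactly when $\ell_w\ne0$. In
particular $\W$ is finite. Lemma~\ref{lem:structure} gives
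$\ell_\chi\ne0$ for $\chi\in\V$. Every $K_i$ contributes to at least one
list, since in positive characteristic a transcendental element of $D_i$
has a pole. Finally,
\begin{equation}\label{eq:dim}
|\V|=\dim_{\mathbb Q}(M\otimes\mathbb Q)=\dim X .
\end{equation}

The next lemma is~\cite[Cor.~3.6]{MW}. The link between valuations and
finite generation used to prove it goes back to Bieri and
Groves~\cite{BG}.

\begin{lem}\label{lem:walls}
For $\bv\in\sph$,
\begin{align*}
\bv\in\nesv(\alpha)&\iff\ell_\chi(\bv)=0\text{ for some }\chi\in\V,\\
\bv\in\nesn(\alpha)&\iff\ell_w(\bv)=0\text{ for some }w\in\W.
\end{align*}
\end{lem}

\begin{proof}
A point of $\mathsf V(\fp)$ is the same thing as a ring homomorphism
$R_d/\fp\to\C$. Such a map has infinite image, so it is injective by
Lemma~\ref{lem:structure}. This gives the first statement.

For the second, note that $M$ is Noetherian over $R_H$ if and only if
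every $D_i$ is. Suppose that $w\in\W$ is a place of $K_i$ with
$\ell_w(\bv)=0$, and let $H=\{\ell_w\le0\}\supset\R\bv$. Then $w$ is
bounded on the image of $R_H$ and unbounded on $D_i$, so $D_i$ is not
finitely generated over $R_H$. (This $H$ has an integer normal, so it
makes no difference if only rational half-spaces are allowed.)

Conversely, suppose that $\ell_w(\bv)\ne0$ for all $w\in\W$, and let
$H\supset\R\bv$. Each of these forms is positive at $\bv$ or at $-\bv$,
and hence at some lattice point of $H$. The proper valuation rings of
$K_i$ are those of its non-archimedean places, so every valuation ring
containing the image of $R_H$ contains $D_i$. Thus $D_i$ is integral
over $R_H$ by~\cite[Th.~10.4]{Mat}. Integral equations for the elements
$u_j^{\pm1}$ have their coefficients in a finitely generated subring of
$R_H$. Over that subring $D_i$ is a finitely generated, hence
Noetherian, module. It is therefore Noetherian over $R_H$.
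\end{proof}

\section{Periodic points}

Let $F_{\bn}$ be the group of points fixed by $\alpha^{\bn}$. Write
$\rat(\alpha)$ for the set of $\bn$ such that $F_{j\bn}$ is finite for
all $j\ge1$ and
\[
\zeta_{\bn}(z)=\exp\sum_{j\ge1}\frac{|F_{j\bn}|}{j}z^j
\]
is a rational function. With $\hat{\bn}=\bn/\|\bn\|$, the set studied
in~\cite{MW} is
\[
\Omega_\alpha=\big\{(\hat{\bn},|z|^{1/\|\bn\|})\mid\bn\in\rat(\alpha),\
z\in\C\text{ a pole or zero of }\zeta_{\bn}\big\}\subset\sph\times\R .
\]
We describe it using the functions
\begin{equation}\label{eq:AG}
A=\prod_{\chi\in\V}(\chi-1)=\sum_\psi c_\psi\psi,
\qquad
G=\sum_{w\in\W}\max\{\ell_w,0\}.
\end{equation}
Like terms have been collected in the expansion of $A$. Thus $\psi$
always ranges over finitely many \emph{distinct} characters of $\Z^d$,
and the $c_\psi$ are \emph{non-zero} integers.

\begin{eg}\label{eg:23}
For $M=R_2/(u_1-2,u_2-3)\cong\Z[\frac16]$, the list $\V$ consists of
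$\chi(\bn)=2^{n_1}3^{n_2}$, and $\W$ of the $2$-adic and $3$-adic
places. Here $A=\chi-1$ and
$G(\bx)=\max\{-x_1,0\}\log2+\max\{-x_2,0\}\log3$.
\end{eg}

The following count is due to Miles~\cite[Sect.~3]{Miles}, extending a
formula of Chothi, Everest and Ward~\cite{CEW}. The Herbrand quotient
gives a quick proof.

\begin{lem}\label{lem:count}
If $u^{\bn}=1$ in some $D_i$, then $F_{\bn}$ is infinite. Otherwise
\[
|F_{\bn}|=|A(\bn)|\prod_{w\in\W}|u^{\bn}-1|_w .
\]
\end{lem}

\begin{proof}
Put $f=u^{\bn}-1$, so that $F_{\bn}$ is dual to $M/fM$. If $f$ lies in
an associated prime, then by Nakayama's lemma this non-maximal prime is
in the support of $M/fM$, which is therefore infinite.

Otherwise $f$ acts injectively on $M$. For a module $E$ on which $f$ has
finite kernel and cokernel, put $e(E)=|E/fE|/|\ker f|$. This equals $1$
when $E$ is finite, and is multiplicative in short exact sequences by
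the snake lemma. Hence $|M/fM|=e(M)=\prod_ie(D_i)$. The integral closure
$O_i$ of the finitely generated domain $D_i$ is a finitely generated
$D_i$-module~\cite[\S31]{Mat2}. So $O_i/D_i$ is a finitely generated
torsion module, and is finite. Now $O_i$ is a Dedekind domain whose
maximal ideals correspond to the places bounded on $D_i$, and so
\[
e(D_i)=|O_i/fO_i|=\prod_{w\text{ bounded on }D_i}|f|_w^{-1}.
\]
The product formula turns this into the contribution of $K_i$ to the
stated expression.
\end{proof}

From here on the main tool is \emph{Dedekind's lemma}: distinct
homomorphisms from a semigroup to $\C^\times$ are linearly independent
over $\C$. (See~\cite[Ch.~VI, \S4]{Lang}; the proof needs no identity
element.)

The criterion in the next proposition is also due to
Miles~\cite[Th.~4.7]{Miles}, and the treatment of signs is the usual one
for tori~\cite[Sect.~3]{BLP}. The observation that the factor $\theta_j$
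below is constant along suitable progressions appears in the work of
Bell, Miles and Ward~\cite[Th.~4]{BMW}, who combine it with the Hadamard
quotient theorem. Dedekind's lemma makes that theorem unnecessary here.

\begin{prop}\label{prop:zeta}
Suppose that $F_{j\bn}$ is finite for all $j\ge1$. Then $\zeta_{\bn}$ is
rational if and only if $\ell_w(\bn)\ne0$ for all $w\in\W$. In that case
there are signs $\epsilon,\eta\in\{\pm1\}$, depending on $\bn$, with
\begin{equation}\label{eq:zeta}
\zeta_{\bn}(z)=\prod_\psi
\big(1-\eta e^{G(\bn)}\psi(\bn)z\big)^{-\epsilon c_\psi}.
\end{equation}
\end{prop}

\begin{proof}
Call a sequence an \emph{exponential sum} if it is a finite linear
combination of sequences $(\gamma^j)_{j\ge1}$ with \emph{bases}
$\gamma\in\C^\times$. By Lemma~\ref{lem:count}, no $\chi(\bn)$ with
$\chi\in\V$ is a root of unity. The non-real values $\chi(\bn)$ come in
conjugate pairs, and for real $x\ne\pm1$ the sign of $x^j-1$ is $1$,
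$-1$ or $(-1)^j$. Hence $|A(j\bn)|=\epsilon\eta^jA(j\bn)$ for suitable
signs, and
\[
b_j=e^{jG(\bn)}|A(j\bn)|
=\epsilon\sum_\psi c_\psi\big(\eta e^{G(\bn)}\psi(\bn)\big)^j
\]
is an exponential sum with positive values. Let $\W_0$ be the list of
$w\in\W$ with $\ell_w(\bn)=0$. At the other places
$|u^{j\bn}-1|_w=\max\{|u^{\bn}|_w,1\}^j$, so Lemma~\ref{lem:count} gives
\[
a_j:=|F_{j\bn}|=\theta_jb_j,\qquad\text{where }
\theta_j=\prod_{w\in\W_0}|u^{j\bn}-1|_w>0 .
\]
If $\W_0$ is empty, then \eqref{eq:zeta} follows.

Suppose that $\W_0$ is non-empty and $\zeta_{\bn}$ is rational. Then
$\zeta_{\bn}$ is a product of factors $(1-\gamma z)^{\pm1}$, so $(a_j)$
is an exponential sum. The bases of $(a_j)$ and $(b_j)$ generate a
finitely generated group $\Gamma\subset\C^\times$. Choose $k\ge1$ so
divisible that the group $\Gamma^k$ of $k$th powers is torsion-free, and
that $x=u^{k\bn}$ reduces to $1$ in the finite residue field of each
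$w\in\W_0$. In these residue fields
\[
\frac{x^j-1}{x-1}=1+x+\dots+x^{j-1}
\]
reduces to $j$. If $N$ is the product of their characteristics, it
follows that $\theta_{kj}=\theta_k$ for $j\equiv1\pmod N$, while
$\theta_{kN}<\theta_k$. Thus the exponential sum
\[
a_{kj}-\theta_kb_{kj}=(\theta_{kj}-\theta_k)b_{kj}
\]
vanishes for all $j\equiv1\pmod N$, but not for $j=N$. However, its
bases lie in $\Gamma^k$, so distinct bases have distinct $N$th powers.
Writing $j=1+Nh$ and applying Dedekind's lemma in the variable $h\ge0$
shows that all its coefficients are zero, a contradiction.
\end{proof}

\section{Main Results}

In Example~\ref{eg:23}, formula \eqref{eq:zeta} leads to the two
functions $e^{-G}$ and $e^{-G-\ell_\chi}$ on the circle. They have
corners on the coordinate axes, and they cross on the line
$2^{x_1}3^{x_2}=1$. In general, let $\Lambda$ be the \emph{set} of forms
$\ell_\psi$ for the characters $\psi$ that survive in \eqref{eq:AG}, and
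put
\[
f_\lambda(\bv)=\exp\big({-G(\bv)-\lambda(\bv)}\big)
\qquad(\lambda\in\Lambda,\ \bv\in\sph).
\]
The next lemma locates the corners, and shows that enough terms survive
to produce the crossings.

\begin{lem}\label{lem:convex}
\leavevmode
\begin{enumerate}
\item Given finitely many non-zero linear forms $\ell_i$, the
restriction of $\sum_i\max\{\ell_i,0\}$ to $\sph$ is smooth near $\bv$
if no $\ell_i$ vanishes at $\bv$. Otherwise it is not differentiable
at $\bv$.
\item The function $P=\sum_{\chi\in\V}\max\{\ell_\chi,0\}$ equals
$\max_{\lambda\in\Lambda}\lambda$. At $\bv\in\sph$ this maximum is
attained more than once if and only if $\ell_\chi(\bv)=0$ for some
$\chi\in\V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim is clear. If $\ell_1(\bv)=0$, choose a unit vector
$\by\perp\bv$ with $\ell_1(\by)\ne0$. Along the circle
$\bv\cos t+\by\sin t$, the derivative of the sum jumps at $t=0$ by
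$\sum_{\ell_i(\bv)=0}|\ell_i(\by)|>0$.

(2) Before terms are collected, $A$ has one term
$\pm\prod_{\chi\in L}\chi$ for each sublist $L$ of $\V$. Suppose that no
$\ell_\chi$ with $\chi\in\V$ vanishes at $\bx$. Then the largest value
of $\sum_{\chi\in L}\ell_\chi(\bx)$ is $P(\bx)$, and it is attained only
when $L$ consists of the $\chi$ with $\ell_\chi(\bx)>0$. The
corresponding term cannot cancel. So
$\max_{\lambda\in\Lambda}\lambda(\bx)=P(\bx)$, with a unique maximizer.
Such points $\bx$ are dense, so the equality holds everywhere.
Conversely, if the maximizer $\lambda$ at $\bv$ is unique, then
$P=\lambda$ near $\bv$, and by (1) no $\ell_\chi$ vanishes at $\bv$.
\end{proof}

We can now prove the theorem of Miles and Ward. The distinctness of the
functions and the last clause of (1) are additions to their statement.

\begin{thm}\label{thm:main}
Let $\alpha$ be an ergodic algebraic $\Z^d$-action of expansive rank one
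on $X$. There are distinct continuous functions
$f_1,\dots,f_r\colon\sph\to\R$ with
\[
\overline\Omega_\alpha=\bigcup_{k=1}^r\{(\bv,f_k(\bv))\mid\bv\in\sph\}
\]
and with the following properties.
\begin{enumerate}
\item $\nesv(\alpha)\subset\{\bv\in\sph\mid f_j(\bv)=f_k(\bv)
\text{ for some }j\ne k\}$. More precisely, $\bv\in\nesv(\alpha)$ if and
only if $\min_kf_k(\bv)$ is attained more than once.
\item $\nesn(\alpha)=\{\bv\in\sph\mid f_k\text{ is not smooth at }\bv
\text{ for some }k\}$.
\end{enumerate}
When $\dim X\le1$, the inclusion in \textup{(1)} is an equality.
\end{thm}

\begin{proof}
Take the functions $f_\lambda$ with $\lambda\in\Lambda$. If
$\bn\in\rat(\alpha)$, then by Proposition~\ref{prop:zeta} each pole or
zero of $\zeta_{\bn}$ has modulus $\exp(-G(\bn)-\lambda(\bn))$ for some
$\lambda\in\Lambda$. By homogeneity, $\Omega_\alpha$ lies in the union
of the graphs, which is a closed set.

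For the reverse inclusion, fix $\lambda\in\Lambda$ and a non-empty open
set $U\subset\sph$. Choose a non-empty open convex cone $C$, with all
its directions in $U$, that avoids the kernels of the non-zero forms
\[
\ell_\chi\ \ (\chi\in\V),\qquad \ell_w\ \ (w\in\W),\qquad
\lambda-\lambda'\ \ (\lambda'\in\Lambda\setminus\{\lambda\}).
\]
Let $\bn\in C\cap\Z^d$. Every $K_i$ contributes to $\V$ or $\W$, so
$u^{\bn}$ is not a root of unity in any $K_i$. Hence
$\bn\in\rat(\alpha)$ by Lemma~\ref{lem:count} and
Proposition~\ref{prop:zeta}.

The semigroup $C\cap\Z^d$ generates the group $\Z^d$, because $C$
contains arbitrarily large balls. Distinct characters therefore remain
distinct on it, and Dedekind's lemma provides $\bn\in C\cap\Z^d$ with
\[
\sum_{\psi\colon\ell_\psi=\lambda}c_\psi\psi(\bn)\ne0 .
\]
By the choice of $C$, this sum runs over exactly those $\psi$ with
$|\psi(\bn)|=e^{\lambda(\bn)}$. Grouping its terms by the value of
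$\psi(\bn)$, we find $\gamma$ of modulus $e^{\lambda(\bn)}$ with
$\sum_{\psi(\bn)=\gamma}c_\psi\ne0$. By \eqref{eq:zeta}, the point
$(\eta e^{G(\bn)}\gamma)^{-1}$ is a pole or zero of $\zeta_{\bn}$. So
$(\hat{\bn},f_\lambda(\hat{\bn}))\in\Omega_\alpha$ with
$\hat{\bn}\in U$. As $U$ is arbitrary and $f_\lambda$ is continuous, the
graph of $f_\lambda$ lies in $\overline\Omega_\alpha$.

Minimizing $f_\lambda(\bv)$ means maximizing $\lambda(\bv)$, so (1)
follows from Lemmas~\ref{lem:walls} and~\ref{lem:convex}(2). Each
$f_\lambda$ is smooth exactly where $G$ is, so (2) follows from
Lemmas~\ref{lem:walls} and~\ref{lem:convex}(1). Finally, if $\dim X\le1$
then $r\le2^{|\V|}\le2$ by \eqref{eq:dim}, so any crossing takes place
at the minimum.
\end{proof}

Both sets can in fact be recovered without dividing
$\overline\Omega_\alpha$ into graphs. Let $f_-(\bv)$ and $f_+(\bv)$ be
the least and greatest $y$ with $(\bv,y)\in\overline\Omega_\alpha$. The
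relation between the lower envelope $f_-$ and directional entropy is
noted in~\cite{MW,MW2}.

\begin{cor}
The function $f_+/f_-$ fails to be smooth exactly on $\nesv(\alpha)$,
and $f_+f_-$ fails to be smooth exactly on $\nesn(\alpha)$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:convex}(2), $\log f_-(\bv)=-G(\bv)-P(\bv)$ and
$\log f_+(\bv)=-G(\bv)+P(-\bv)$. Since $P(\bv)-P(-\bv)$ is linear,
$\log(f_+/f_-)$ and $\log(f_+f_-)$ differ from $2P$ and $-2G$ by linear
forms. Apply Lemmas~\ref{lem:walls} and~\ref{lem:convex}(1).
\end{proof}

\section{Further examples}\label{sec:examples}

The first example shows why the terms of $A$ must be collected.

\begin{eg}
Let $a$ be a root of $x^3-3x-1$, and let $u_1,u_2$ act on $M=\Z[a]$ by
the units $a$ and $-1-a$. This defines a $\Z^2$-action on the $3$-torus
with $\alpha^{(1,0)}$ hyperbolic, so Theorem~\ref{thm:main} applies. The
list $\W$ is empty. Both units have norm $1$, so the three characters in
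$\V$ satisfy $\chi_1\chi_2\chi_3=1$, and
\[
A=(\chi_1-1)(\chi_2-1)(\chi_3-1)=\sum_{i=1}^3(\chi_i-\chi_i^{-1}).
\]
The trivial character has cancelled, and $\overline\Omega_\alpha$
consists of the graphs of the six functions $\exp(\pm\ell_{\chi_i})$.

In~\cite[Prop.~4.7]{MW} every sublist of $\V$ is taken to give a pole or
zero. The proof of (1) in that paper then uses the function attached to
the empty sublist. Here that function is the constant $1$, whose graph
is not contained in $\overline\Omega_\alpha$. The conclusion still
holds, as Theorem~\ref{thm:main} shows. Where $\ell_{\chi_1}=0$, for
instance, the graphs of $\exp(-\ell_{\chi_2})$ and $\exp(\ell_{\chi_3})$
meet.
\end{eg}

Cancellation can also depend on $\bn$, which is the reason for selecting
a lattice point of the cone in the proof of Theorem~\ref{thm:main}.

\begin{eg}
In the previous example, let $u_2$ act instead by $1+a$, which has norm
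$-1$. The terms of $A(\bn)$ with $\ell_\psi=0$ now add up to
$(-1)^{n_2}-1$, so the constant function $1$ is one of the $f_\lambda$.
For $\bn$ in an expansive direction, $\zeta_{\bn}$ has a pole or zero of
modulus $1$ only when $n_2$ is odd.
\end{eg}

\end{document}
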